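\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Finding a Monochromatic Diameter Three Subgraph\\ on Half of the Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\step}[2]{\par\vspace{.15in}\noindent(#1)\quad #2\par\vspace{.1in}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every coloring of the edges of the complete graph on $n$ vertices
in three colors has a monochromatic subgraph of diameter at most three on at
least $n/2$ vertices, and on more than $n/2$ vertices unless $4$ divides $n$.
This is best possible for every $n$. It settles a case left open by Mubayi and
solves the diameter three problem of Gy\'arf\'as for three colors.
\end{abstract}

\section{Introduction}

The monochromatic clique promised by Ramsey's Theorem may have only
logarithmically many vertices. If the clique is replaced by a subgraph of
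diameter two or three, then a fixed fraction of the vertices can be obtained,
and one would like to know this fraction. Following Mubayi \cite{Mub}, let
$f_d^k(K_n)$ be the largest integer $t$ such that every coloring of the edges
of $K_n$ in $k$ colors has a monochromatic diameter $d$ subgraph on at least
$t$ vertices. Throughout, diameter $d$ means diameter at most $d$, and
distances are measured inside the subgraph.

Answering a question of Erd\H os, Fowler \cite{Fow} proved that
$f_2^2(K_n)=\lceil 3n/4\rceil$ and that $f_2^k(K_n)$ is asymptotic to $n/k$ for
$k\ge3$. With no restriction on the diameter one can do better, since
Gy\'arf\'as showed that there is always a monochromatic connected subgraph on
at least $n/(k-1)$ vertices (see \cite{Gya}). Is diameter three already enough
to reach $n/(k-1)$? This problem is posed in \cite{Gya}. Ruszink\'o \cite{Rus}
reached $n/(k-1)$ with diameter five, and Letzter \cite{Let} with diameter
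four.

For three colors, Mubayi \cite{Mub} determined $f_d^3(K_n)$ for all $d\ge4$,
proved that $f_3^3(K_n)>3n/7$, and left the asymptotics of $f_3^3(K_n)$ open.
Gy\'arf\'as and S\'ark\"ozy \cite{GS} raised the lower bound to $(4n+2)/9$ by
finding a monochromatic double star of that size. S\'ark\"ozy \cite{Sar}
increased the constant $4/9$ by a small amount, and as far as we know this was
the best bound available. Carlson, Martin, Peng and Ruszink\'o \cite{CMPR}
obtained $n/2$ except when all three color classes are spanning and have
diameter at most four. We will show that for every $n$,
\[
f_3^3(K_n)=
\begin{cases}
n/2 & \text{if $4$ divides $n$,}\\
\lfloor n/2\rfloor+1 & \text{otherwise.}
\end{cases}
\]
This equals Mubayi's value for $d\ge4$. So with three colors, diameter three
guarantees exactly as many vertices as connectivity does.

The method comes from Fowler's theorem on two colors. Fowler observes that a
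color class of too large a diameter has a \emph{violated pair} of vertices, and
that violated pairs of different colors span a rigid pattern on four vertices.
Sorting the other vertices by their edges to this pattern gives four subgraphs,
one of which is large by averaging. We use the same idea with paths of three
edges. Here a violated pair leads to a properly colored $K_4$, and we average
over its six edges.

In section 2 we give the coloring for the upper bound and prove four counting
lemmas. In section 3 we examine the neighborhoods of a violated pair. In
section 4 we prove the formula above and deduce a fractional covering theorem.
The proofs are self-contained. We make no claim about four or more colors, or
about the stronger question in \cite{Gya} of whether the subgraph can be chosen
to be a double star.

\section{Double Stars}

Let the edges of $K_n$ be colored red, blue and green, and let $V=V(K_n)$. For
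a color $c$, the set of vertices joined to $v$ by an edge of color $c$ will be
denoted by $N_c(v)$. We abbreviate the colors by $r,b,g$. The \emph{red graph
on} a set $X$ has vertex set $X$ and contains all red edges with both ends in
$X$, and similarly for the other colors. If the edge $uv$ has color $c$, its
\emph{double star} is the set
\[
S(uv)=N_c(u)\cup N_c(v).
\]
This set contains $u$ and $v$, and the graph of color $c$ on it has diameter
three. A \emph{square} is a set of four vertices on which each of the three
colors forms a perfect matching. Thus a square has six edges and six double
stars.

We begin with the upper bound, which is given by a well-known coloring. Replace
the vertices of a square by four sets of size $\lfloor n/4\rfloor$ or
$\lceil n/4\rceil$ that partition $V$. An edge between two of the sets keeps
the color it had in the square, and edges inside the sets are colored
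arbitrarily. Every monochromatic connected subgraph lies in the union of two of
the sets. It therefore has at most $n/2$ vertices if $4$ divides $n$, and at
most $\lfloor n/2\rfloor+1$ vertices otherwise.

Call a coloring \emph{thin} if every monochromatic diameter three subgraph has
at most $n/2$ vertices. Our task is to show that thin colorings exist only when
$4$ divides $n$. In a thin coloring every double star has at most $n/2$
vertices, and we call the edge $uv$ \emph{tight} if $|S(uv)|=n/2$.

\begin{lemma}
Let $uv$ be a tight edge of color $c$ in a thin coloring. If $N_c(z)$ meets
both $N_c(u)$ and $N_c(v)$, then $z\in S(uv)$. In particular, if
$t\in N_c(u)\cap N_c(v)$, then $N_c(t)\subseteq S(uv)$.
\end{lemma}

\underline{Proof of Lemma 1.} In the graph of color $c$ on $S(uv)\cup\{z\}$,
the vertex $z$ is within distance two of both $u$ and $v$, and hence within
distance three of every vertex. So this graph has diameter three and at most
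$n/2$ vertices, which forces $z\in S(uv)$. The second assertion follows by
applying the first to each $z\in N_c(t)$. This proves Lemma 1.

\begin{lemma}
In a thin coloring, consider three edges of different colors at a vertex $w$.
Let $Y\subseteq X\subseteq V$. Suppose that every vertex of $X$ lies in at
least two of the double stars of these edges, and that every vertex of $Y$ lies
in all three. Then $|X|+|Y|\le n/2$. If equality holds, the three edges are
tight.
\end{lemma}

\underline{Proof of Lemma 2.} The three double stars cover $V$, because they
contain $w$ and its neighbors in all colors. The sum of their sizes is
therefore at least $n+|X|+|Y|$, and each size is at most $n/2$. This proves
Lemma 2.

\vspace{.1in}
A vertex outside a square is \emph{uniform} for that square if its four edges
to the square all have the same color.

\begin{lemma}
A uniform vertex lies in exactly two of the six double stars of a square, and
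every other vertex lies in at least three. If the coloring is thin and the
square has no uniform vertex, then all six edges are tight and every vertex
lies in exactly three of the six double stars.
\end{lemma}

\underline{Proof of Lemma 3.} A vertex of the square lies in the double stars
of its three edges. Let $v$ be outside the square. For each vertex $u$ of the
square, $v$ lies in the double star of that edge of the square at $u$ which has
the color of $vu$. So the edges whose double stars contain $v$ cover all four
vertices. If there are at most two such edges, they form a perfect matching.
They then have the same color, and $v$ is uniform. Conversely, a uniform vertex
lies only in the two double stars of its own color. When there is no uniform
vertex the six sizes add up to at least $3n$, and in a thin coloring each of
them is at most $n/2$. This proves Lemma 3.

\vspace{.1in}
The last lemma of this section is the case of equality in an argument of Mubayi
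\cite{Mub} and of Liu, Morris and Prince \cite{LMP}.

\begin{lemma}
Suppose that the coloring is thin, and that $V$ can be partitioned into two
sets of size $n/2$ so that some color does not appear between them. Then $4$
divides $n$.
\end{lemma}

\underline{Proof of Lemma 4.} Let $m=n/2$. Some color appears on $e\ge m^2/2$
edges between the two sets. Let $\deg(v)$ be the degree of $v$ in the bipartite
graph formed by these edges. Each such edge $uv$ satisfies
$\deg(u)+\deg(v)\le|S(uv)|\le m$. Summing over the edges and using the
Cauchy--Schwarz inequality, we get
\[
em\ \ge\ \sum_{v\in V}\deg(v)^2\ \ge\ \frac{(2e)^2}{2m}\ \ge\ em .
\]
Equality holds throughout, so $e=m^2/2$ and every degree equals $e/m=m/2$.
Hence $m$ is even. This proves Lemma 4.

\section{Violated Pairs}

In this section we assume that the coloring is thin and that $4$ does not
divide $n$.

Adapting the terminology of \cite{Fow}, we call two distinct vertices a
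\emph{red violated pair} if no red path with at most three edges joins them.
Blue and green violated pairs are defined in the same way. The edge joining a
violated pair does not have the color in which the pair is violated. The one
remaining color will be called the \emph{third color} of the pair.

Let $x,y$ be a violated pair. Name the colors so that the pair is red violated
and $xy$ is blue. Define
\[
Z=S(xy),\quad A=N_r(x)\cap N_g(y),\quad A'=N_g(x)\cap N_r(y),\quad
E=N_g(x)\cap N_g(y).
\]
Since $x$ and $y$ have no common red neighbor, these four sets partition $V$.
Since no red path with three edges joins $x$ to $y$, every edge between $A$ and
$A'$ is blue or green. Interchanging $x$ and $y$ interchanges $A$ and $A'$.
Finally, $|Z|\le n/2$ gives $|A|+|A'|+|E|\ge n/2$, and therefore:

\step{$*$}{No monochromatic diameter three subgraph contains $A\cup A'\cup E$
together with $x$ or $y$.}

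\noindent Applied to the green stars at $x$ and at $y$, this shows that $A$ and
$A'$ are nonempty.

\begin{lemma}
Either every vertex of $A$ has a green neighbor in $A'\cup E$, or every vertex
of $A'$ has a green neighbor in $A\cup E$.
\end{lemma}

\underline{Proof of Lemma 5.} Suppose that $a\in A$ has no green neighbor in
$A'\cup E$ and that $a'\in A'$ has no green neighbor in $A\cup E$. Then
$A'\subseteq N_b(a)$ and $A\subseteq N_b(a')$. In particular $\{x,y,a,a'\}$ is
a square, with red edges $xa,ya'$, green edges $xa',ya$ and blue edges
$xy,aa'$. No vertex is uniform in red, because the pair $x,y$ is red violated.
No vertex is uniform in green, because it would be a green neighbor of $a$ in
$E$.

Give weight $2$ to the two blue double stars of the square and weight $1$ to
the other four. We claim that the double stars containing any given vertex have
total weight at least $4$. This is clear for a vertex in both blue double
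stars. A vertex in exactly one of them is not uniform, so by Lemma 3 it lies in
at least two further double stars. A vertex in neither of them belongs to $E$,
and its edges to $a$ and $a'$ must be red, so it lies in all four red and green
double stars. This proves the claim. The weights add up to $8$ and each double
star has at most $n/2$ vertices, so all six edges are tight.

By Lemma 1, a common blue neighbor of $x$ and $y$ has all of its blue neighbors
in $Z$. Since $a\notin Z$, no vertex is uniform in blue either. By Lemma 3,
every vertex now lies in exactly three of the six double stars. We saw that a
vertex outside both blue double stars would lie in four, so there is no such
vertex. Hence
\[
S(aa')=V\setminus Z=A\cup A'\cup E \qquad\text{and}\qquad |A|+|A'|+|E|=n/2 .
\]
A vertex of $E$ lies in $S(aa')$ and in both green double stars, and so in
neither red one. Its edges to $a$ and $a'$ are therefore blue.

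Let $w\in A$. The edges $wx,wy,wa'$ have different colors. All three of their
double stars contain $A$, and the last two contain $E$. Lemma 2 gives
$2|A|+|E|\le n/2$, and by symmetry $2|A'|+|E|\le n/2$. The left sides add up to
$n$, so both are equalities. In particular $wy$ is tight for every $w\in A$.
Also $E\ne\emptyset$, since otherwise $n=4|A|$.

Suppose that $ww'$ is green for some $w\in A$ and $w'\in A'$. Then $x$ has the
green neighbor $w'\in N_g(w)$, and it has a green neighbor in
$E\subseteq N_g(y)$. Lemma 1 gives $x\in S(wy)$, which is false because $xw$ is
red and $xy$ is blue. So all edges between $A$ and $A'$ are blue.

It follows that for every $w\in A$ the blue double star $S(wa')$ contains the
$n/2$ vertices of $A\cup A'\cup E$. Thus $w$ has no blue neighbor in $Z$. The
same holds for the vertices of $A'$ by symmetry, and for the vertices of $E$ by
Lemma 1 applied to $aa'$. So no blue edge joins $Z$ to $V\setminus Z$. By
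Lemma 4, $4$ divides $n$, contrary to our assumption. This proves Lemma 5.

\begin{lemma}
The vertices of a violated pair have no common neighbor in the third color of
the pair.
\end{lemma}

\underline{Proof of Lemma 6.} In the notation above we must show that
$E=\emptyset$. Suppose not. By Lemma 5 and symmetry we may assume that every
vertex of $A$ has a green neighbor in $A'\cup E$. In the green graph on
$A\cup A'\cup E\cup\{x,y\}$, every vertex is then within distance two of $x$.
So each vertex of $\{x\}\cup A'\cup E$ is within distance three of every
vertex. The remaining vertices lie in a green star centered at $y$. Thus this
graph has diameter three, contradicting ($*$). This proves Lemma 6.

\section{Three Colors}

Lemma 3 gives a double star on $n/2$ vertices as soon as some square has no
uniform vertex. Propositions (1)--(3) of the next proof find such a square at a
violated pair. Propositions (4)--(8) deal with the case of equality.

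\begin{theorem}
Let the edges of $K_n$ be colored arbitrarily in three colors. Then there is a
monochromatic diameter three subgraph on at least $n/2$ vertices if $4$ divides
$n$, and on at least $\lfloor n/2\rfloor+1$ vertices otherwise. For every $n$
there is a coloring in which no such subgraph is larger.
\end{theorem}

\underline{Proof of Theorem 1.} The last assertion was shown in section 2. If
$4$ divides $n$, the lower bound follows by deleting a vertex and using the
bound for $n-1$. So suppose that $4$ does not divide $n$ and, for a
contradiction, that the coloring is thin.

The red graph on $V$ does not have diameter three, so there is a red violated
pair $x,y$. We may assume that $xy$ is blue, and we use the notation of
section 3. By Lemma 6, $E=\emptyset$. Let
\[
\alpha=|A|,\qquad \alpha'=|A'|,\qquad D=N_b(x)\cap N_b(y).
\]
Then $\alpha$ and $\alpha'$ are positive, $\alpha+\alpha'\ge n/2$, and
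$D\subseteq Z$. Whenever $w\in A$ and $w'\in A'$ are joined by a blue edge,
$Q(w,w')=\{x,y,w,w'\}$ is a square. Since $x$ and $y$ have no common red or
green neighbor, its uniform vertices are exactly those of
$D\cap N_b(w)\cap N_b(w')$.

\step{1}{We may assume that some vertex $a\in A$ has no common green neighbor
with $x$. Then $A'\subseteq N_b(a)$, and every vertex of $A'$ has a green
neighbor in $A$.}

\underline{Proof of (1).} We use a subgraph of the kind that appears in the
base edge covering lemma of \cite{DGS}. Let $X$ be the set of vertices of
$N_g(x)$ with a green neighbor in $N_g(y)$, and let $Y$ be the set of vertices
of $N_g(y)$ with a green neighbor in $N_g(x)$. Every vertex of $X$ has a green
neighbor in $Y$, and conversely.

Suppose that $A'\subseteq X$ and $A\subseteq Y$, so that $X$ and $Y$ are
nonempty. In the green graph on $X\cup Y\cup\{x,y\}$, every vertex of $X\cup Y$
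is adjacent to one of $x,y$ and within distance two of the other. So this graph
has diameter three, contradicting ($*$). After interchanging $x$ and $y$ if
necessary, there is therefore a vertex $a\in A\setminus Y$. It has no green
neighbor in $N_g(x)$, and in particular none in $A'$. Hence
$A'\subseteq N_b(a)$, and the last assertion follows from Lemma 5. This
proves (1).

\step{2}{Every vertex of $A$ has a blue neighbor in $A'$, and some vertex
$p\in A'$ has at least $\alpha/2$ blue neighbors in $A$.}

\underline{Proof of (2).} In the green graph on $A\cup A'\cup\{y\}$, every
vertex is within distance two of $y$, by (1). So each vertex of $A\cup\{y\}$ is
within distance three of every vertex. By ($*$), some two vertices of $A'$ must
have no common green neighbor in $A$. Every vertex of $A$ is joined in blue to
at least one of these two. This proves (2).

\step{3}{The vertex $a$ has no blue neighbor in $D$.}

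\underline{Proof of (3).} Suppose that $D_a=D\cap N_b(a)$ is nonempty. Choose
$t\in D_a$ with as many blue neighbors in $A'$ as possible, say $m$. Every
vertex of $Z\cup N_b(t)$ is joined in blue to a vertex of the blue triangle
$xyt$, so the blue graph on this set has diameter three. In addition to $Z$,
the set contains $a$ and $m$ vertices of $A'$. Hence $|Z|\le n/2-m-1$.

Let $w'\in A'$. One of the six double stars of $Q(a,w')$ is $Z$, so their sizes
add up to at most $3n-m-1$. By Lemma 3 this square has at least $m+1$ uniform
vertices. That is, every $w'\in A'$ has at least $m+1$ blue neighbors in $D_a$.
Counting the blue edges between $D_a$ and $A'$ gives $m|D_a|\ge(m+1)\alpha'$,
and so $|D_a|>\alpha'$.

The blue double star $S(ap)$ contains the disjoint sets $A'$, $D_a$ and
$A\cap N_b(p)$. Therefore
\[
\frac n2\ >\ 2\alpha'+\frac{\alpha}{2}\ \ge\ n-\frac{3\alpha}{2},
\]
so that $\alpha>n/3$. On the other hand, Lemma 2 applies to the edges
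$ax,ay,ap$ with $X=A$ and $Y=A\cap N_b(p)$, and gives $3\alpha/2\le n/2$. This
contradiction proves (3).

\step{4}{We have $|Z|=\alpha+\alpha'=n/2$ and $\alpha'<n/4<\alpha$. No blue
edge joins $D$ to $A\cup A'$, and so no square $Q(w,w')$ has a uniform vertex.
Every edge between $\{x,y\}$ and $A\cup A'$ is tight.}

\underline{Proof of (4).} By (3), $Q(a,p)$ has no uniform vertex, so $xy$ is
tight by Lemma 3. Thus $|Z|=\alpha+\alpha'=n/2$, and by Lemma 1 every blue
neighbor of a vertex of $D$ lies in $Z$. By (1) and (2), every vertex of
$A\cup A'$ belongs to some square $Q(w,w')$, so its edges to $x$ and $y$ are
tight by Lemma 3. Finally, Lemma 2 applies to the edges $py,px,pa$ with
$X=Y=A'$, and gives $\alpha'\le n/4$. The inequality is strict because $4$ does
not divide $n$. This proves (4).

\step{5}{If $w\in A$ and $w'\in A'$ are joined by a blue edge, then they have
no common green neighbor, and they have no common blue neighbor in $Z$.}

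\underline{Proof of (5).} The green edge $yw$ is tight, and $w'\notin S(yw)$.
By (1), $w'$ has a green neighbor in $A\subseteq N_g(y)$. So by Lemma 1 it has
none in $N_g(w)$.

The blue edge $ww'$ is tight by (4) and Lemma 3, and neither $x$ nor $y$ lies
in $S(ww')$. So by Lemma 1 a common blue neighbor of $w$ and $w'$ is joined in
blue to neither $x$ nor $y$, which means that it is not in $Z$. This
proves (5).

\step{6}{For all $w\in A$ and $w'\in A'$,
\begin{align*}
Z\cap N_r(x)&\subseteq N_r(w), & Z\cap N_g(y)&\subseteq N_g(w),\\
Z\cap N_r(y)&\subseteq N_r(w'), & Z\cap N_g(x)&\subseteq N_g(w').
\end{align*}
Moreover, $|Z\cap N_r(w)|=\alpha'$ and $|Z\cap N_r(w')|=\alpha$.}

\underline{Proof of (6).} Each assertion involves only one of $w$ and $w'$, so
by (1) and (2) we may assume that $ww'$ is blue. Let
$v\in Z\setminus\{x,y\}$. Let $f$ be the edge of $Q(w,w')$ at $w$ that has the
color of $vw$, and let $f'$ be the edge at $w'$ that has the color of $vw'$. By
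(5), $f$ and $f'$ are not both equal to $ww'$. So $xy,f,f'$ are three distinct
edges of the square whose double stars contain $v$. By (4) and Lemma 3 there
are no others.

If $vx$ is red then $v\in S(xw)$. The edge $xw$ is neither $xy$ nor $f'$, so it
is $f$, and $vw$ is red. The other three inclusions follow in the same way from
the edges $yw$, $yw'$ and $xw'$.

Both $N_r(x)$ and $N_r(w)$ are contained in $A\cup Z$, so the first inclusion
gives $S(xw)=A\cup(Z\cap N_r(w))$. Since $xw$ is tight,
$|Z\cap N_r(w)|=n/2-\alpha=\alpha'$. In the same way
$S(yw')=A'\cup(Z\cap N_r(w'))$, and so $|Z\cap N_r(w')|=\alpha$. This
proves (6).

\step{7}{There is a vertex $z\in Z$ that is joined to $a$ in blue and to every
vertex of $A'$ in green.}

\underline{Proof of (7).} We first show that $a,x$ is a green violated pair.
The edge $ax$ is red, and by (1) its ends have no common green neighbor.
Suppose that $a,s,t,x$ is a green path. Then $t\in A'\cup Z$. If $t\in A'$,
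then $s$ is a common green neighbor of the ends of the blue edge $at$,
contradicting (5). If $t\in Z$, then $tp$ is green by (6), and Lemma 1 applied
to the tight green edge $xp$ gives $s\in N_g(x)\cup N_g(p)$. This contradicts
(1) or (5). So the pair $a,x$ is green violated. Its third color is blue, and
by Lemma 6 the vertices $a$ and $x$ have no common blue neighbor.

By (6), $a$ has $\alpha'$ red neighbors in $Z$. It has at most
$n/2-\alpha=\alpha'$ green neighbors in $Z$, because $S(ya)$ contains them and
also contains $A$. Since $|Z|>2\alpha'$, it has a blue neighbor $z\in Z$, and
$z\notin\{x,y\}$. We have just shown that $zx$ is not blue. By (6) it is not
red, since $za$ is not red. So $zx$ is green, and (6) shows that $z$ is joined
in green to all of $A'$. This proves (7).

\vspace{.1in}
Let $G$ be the bipartite graph on $A\cup A'$ formed by the green edges between
$A$ and $A'$.

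\step{8}{For every $w'\in A'$, the graph $G$ has a component on at least
$\alpha$ vertices that meets $A'$ but does not contain $w'$.}

\underline{Proof of (8).} By (6) and (7), $a$ and $w'$ have $\alpha'$ and
$\alpha$ red neighbors, respectively, in the set $Z\setminus\{z\}$. This set
has only $\alpha+\alpha'-1$ elements, so they have a common red neighbor
$q\in Z$. Since $xw'$ and $ya$ are green, $q\notin\{x,y\}$. The edge $qx$ is
not red, for then $x,q,w',y$ would be a red path. By (6) it is not green, since
$qw'$ is red. Likewise $qy$ is neither red nor green, since $qa$ is red. So
$q\in D$, and by (4) $q$ has no blue neighbor in $A\cup A'$.

The red double star $S(qw')$ contains the $\alpha$ red neighbors of $w'$ in
$Z$. Hence $q$ has at most $n/2-\alpha=\alpha'$ red neighbors in $A\cup A'$,
and the set
\[
C=N_g(q)\cap(A\cup A')
\]
has at least $\alpha$ elements. It contains neither $a$ nor $w'$. Both
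$A\setminus\{a\}$ and $A'$ have fewer than $\alpha$ elements, so $C$ meets both
$A'$ and $A$. By (5), all edges between $C\cap A$ and $C\cap A'$ are green.
Thus $C$ induces a connected subgraph of $G$.

It remains to show that no edge of $G$ leaves $C$. Let $uv$ be an edge of $G$
with $u\in C$, and suppose first that $v\in A'$. The vertex $q$ has a green
neighbor in $A'\subseteq N_g(x)$, and it has the green neighbor $u\in N_g(v)$.
Lemma 1 applied to the tight green edge $xv$ gives $q\in S(xv)$. Since $qx$ is
blue, $qv$ is green, and so $v\in C$. If $v\in A$, the same argument applies
with $A$ and $y$ in place of $A'$ and $x$. This proves (8).

\vspace{.1in}
By (4), $G$ has fewer than $2\alpha$ vertices, so at most one of its components
has $\alpha$ or more vertices. Therefore (8) gives the same component for every
$w'\in A'$. This component meets $A'$ and yet contains no vertex $w'$ of $A'$,
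a contradiction. This proves Theorem 1. Q.E.D.

\vspace{.15in}
DeBiasio, Kamel, McCourt and Sheats \cite{DKMS} proved that the vertices of a
three-colored complete graph can be covered by two monochromatic subgraphs of
diameter four. We do not know whether four can be replaced by three, but
Theorem 1 shows that it can for fractional covers.

\begin{theorem}
For every coloring of the edges of $K_n$ in three colors, the monochromatic
diameter three subgraphs can be given nonnegative weights with sum $2$ so that,
for every vertex, the subgraphs containing it have total weight at least $1$.
\end{theorem}

\underline{Proof of Theorem 2.} Give the vertices positive integer weights, and
replace each vertex by as many copies as its weight. Edges between copies of
different vertices keep their color, and the other edges are colored
arbitrarily. By Theorem 1, some monochromatic diameter three subgraph contains
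at least half of the copies. Identifying the copies of each vertex does not
increase distances. So the original coloring has a monochromatic diameter three
subgraph carrying at least half of the total weight. By scaling and continuity,
the same holds for all nonnegative real weights on the vertices. By the minimax
theorem, there is a probability distribution on the monochromatic diameter
three subgraphs under which every vertex is covered with probability at least
$1/2$. Doubling the probabilities gives the required weights. This proves
Theorem 2. Q.E.D.

\end{document}
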